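\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\trop}{\operatorname{trop}}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\co}[1]{\langle #1\rangle}
\title{Whether a Matroid Has All Symmetric Powers Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The problem of determining which matroids have symmetric powers goes back
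to Lov\'asz and Mason. By a theorem of Anderson, a matroid has symmetric
powers of all degrees exactly when its tropical linear space is the
variety of a tropical ideal. Draisma and Rinc\'on asked which balanced
polyhedral complexes are such varieties, and Nakajima recently ruled out
the tropical linear space of the V\'amos matroid. We prove that no
algorithm decides whether a matroid has symmetric powers of all degrees,
even for connected matroids of any fixed rank at least $42$. Hence
realizability by tropical ideals is undecidable, already for tropical
linear spaces of fixed dimension. The proof encodes the word problem for
groups in commuting linear forms over division rings of characteristic two.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Lov\'asz~\cite{Lovasz} and Mason~\cite{Mason} proposed matroid analogues
of the symmetric powers of a vector space. A matroid representable over
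a field has such powers in every degree, but a general matroid need not.
See Jackson and Tanigawa~\cite{JT} for a comparison of the definitions;
we use that of Anderson~\cite{Anderson}.

The existence problem also arises in tropical geometry. Every tropical
ideal in the sense of Maclagan and Rinc\'on~\cite{MR} has a variety,
which is a weighted polyhedral complex. Draisma and Rinc\'on asked which
pure-dimensional balanced complexes occur in this
way~\cite[Question~1.1]{DR}. The basic test case is the tropical linear
space $\trop(M)$ of a matroid $M$, that is, its Bergman fan with all
weights equal to one. They showed that $\trop(V_8\oplus U_{2,3})$ does
not occur, where $V_8$ is the V\'amos matroid~\cite[Theorem~5.2]{DR}.
Anderson then proved that $\trop(M)$ occurs precisely when $M$ has
symmetric powers of all degrees~\cite[Theorem~1.4]{Anderson}.
Answering a question of Anderson, Nakajima showed that $V_8$ already
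fails in degree two~\cite{Nakajima}.

These results leave the general problem of recognizing the matroids that
have all symmetric powers. Its classical counterpart, representability
over some field, is decidable~\cite[Section~6.8]{Oxley}. Existence in a
single degree is also decidable, by a finite search. One might therefore
hope for an effective criterion, or at least for a bound on the degrees
that need to be examined. Our main result shows that neither exists.

\begin{theorem}\label{thm:main}
Fix an integer $n\ge42$. No algorithm decides whether a given connected
matroid of rank $n$ has a $d$th symmetric power for every $d\ge1$.
\end{theorem}

By Anderson's theorem, the question of Draisma and Rinc\'on thus has no
algorithmic answer.

\begin{corollary}\label{cor:tropical}
No algorithm decides whether a given balanced weighted rational fan is
the variety of a tropical ideal. This remains true for the fans
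$\trop(M)$ with $M$ of any fixed rank $n\ge42$.
\end{corollary}

The matroids with all symmetric powers form a minor-closed
class~\cite[Theorem~1.5]{Anderson}, which we denote by $\mathcal T$.

\begin{corollary}\label{cor:bound}
There is no computable function $f$ such that every matroid on a set $E$
with a symmetric power of degree $f(|E|)$ belongs to $\mathcal T$.
The class $\mathcal T$ is not recursively enumerable, and the set of its
excluded minors is not decidable.
\end{corollary}

The closest earlier undecidability theorem is due to K\"uhne, Pendavingh
and Yashfe and concerns representability over division rings~\cite{KPY};
see also Boege and Yashfe~\cite{BY} for algebraic matroids. As
in~\cite{KPY}, we attach a finite list of matroids to each instance of a
word problem. Their construction does not apply here, because a
representation over a division ring does not by itself provide symmetric
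powers. It does provide them if the representing vectors, regarded as
linear forms, commute with one another. The coefficient matrices of such
families are known as Manin matrices~\cite{Manin,CFR}. Commuting forms
with coefficients in a division ring also occur in recent work on the
Eisenbud--Green--Harris conjecture~\cite{OpenAI}.

The proof has two halves. In the first, we show for a suitable class of
matroids that symmetric powers of all degrees give rise to commuting
linear forms. Here we combine a Frobenius property of the Fano matroid
with a theorem of B\'erczi et al.\ on tensor products~\cite{BGILPS}.
In the second, we encode a word problem in incidence conditions on
commuting forms. The generators of the group act through commutators,
and the identity $(p+q)^2+p^2+q^2=[p,q]$ in characteristic two allows
incidence conditions to prescribe a commutator.

Section~\ref{sec:preliminaries} fixes terminology and states the results
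that we quote. Section~\ref{sec:main-proof} contains the two halves of
the argument, in the order just described, and ends with the proof of
Theorem~\ref{thm:main}.

\paragraph{Use of AI.}
This paper was written by an AI system. None of the proofs depends on a
computer calculation.

\section{Matroid terminology and known results}\label{sec:preliminaries}

We follow Oxley~\cite{Oxley}. Matroids are finite, and an algorithm
receives a matroid $M$ as the table of its rank function $\rho_M$.
Closure is denoted by $\cl_M$ and restriction to $Y$ by $M|_Y$.
Loops do not affect the existence of symmetric powers~\cite{Anderson},
so we work with loopless matroids. We write $u\parallel v$ if
$\rho_M(\{u,v\})=1$, allowing $u=v$. The Fano matroid is denoted by $F_7$.
Vector spaces over a division ring are left vector spaces, and
$[p,q]=pq-qp$.

Let $\Sym^d(E)$ be the set of commutative monomials of degree $d$ in the
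elements of $E$. For sets $Y,Z$ of monomials, put
$YZ=\{yz:y\in Y,\ z\in Z\}$.

\begin{definition}[{\cite[Definition~1.1]{Anderson}}]
Let $M$ be a matroid of rank $r$ on $E$. A \emph{$d$th symmetric power}
of $M$ is a sequence of matroids $N_1=M,N_2,\dots,N_d$, with $N_i$ on
$\Sym^i(E)$, such that $N_d$ has rank $\binom{r+d-1}{d}$ and
multiplication by any element of $\Sym^{d-i}(E)$ is an isomorphism from
$N_i$ onto a restriction of $N_d$.
\end{definition}

It follows that multiplication by a monomial of degree $j-i$ embeds
$N_i$ in $N_j$. We also have the following \emph{basis property}:
\begin{equation}
I\text{ is a basis of }M|_Y\quad\Longrightarrow\quad
\Sym^i(I)\text{ is a basis of }N_i|_{\Sym^i(Y)}.
\label{eq:basis}
\end{equation}
Indeed, replacing one factor at a time shows that $\Sym^i(I)$ spans
$\Sym^i(Y)$. If $B\supseteq I$ is a basis of $M$, the spanning set
$\Sym^d(B)$ is then a basis of $N_d$ by its size, and it contains a
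monomial multiple of $\Sym^i(I)$.

In particular, an initial segment of a symmetric power is a symmetric
power. By K\"onig's lemma, a matroid with symmetric powers of all degrees
has an infinite sequence $N_1,N_2,\dots$ all of whose initial segments
are symmetric powers. We call such a sequence a \emph{tower}.

\begin{definition}[\cite{LasVergnas}]
A \emph{tensor product} of matroids $P$ on $Y$ and $Q$ on $Z$ is a
matroid of rank $\rho_P(Y)\rho_Q(Z)$ on $Y\times Z$ in which each map
$y\mapsto(y,z)$ embeds $P$ and each map $z\mapsto(y,z)$ embeds $Q$.
\end{definition}

\begin{theorem}[{\cite[Theorem~1.1]{BGILPS}}]\label{thm:tensor}
Let $P_0$ be a connected matroid. If there are matroids $P_1,P_2,\dots$
such that each $P_j$ is a tensor product of $P_{j-1}$ and $U_{2,3}$,
then $P_0$ is representable over a division ring.
\end{theorem}

\begin{definition}
Let $V$ be a finite $\F_2$-vector space and put $V^\circ=V\setminus\{0\}$.
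A loopless matroid $M$ on $V^\circ$ is \emph{additive} if
$u+v\in\cl_M(\{u,v\})$ for all distinct $u,v\in V^\circ$.
\end{definition}

Each flat of an additive matroid, together with $0$, is a subgroup of $V$.
An additive matroid is connected, since $\{u,v,u+v\}$ is a circuit
whenever $u\nparallel v$. The next statement is the fundamental theorem
of projective geometry for morphisms, not necessarily injective, with
source a projective space over $\F_2$.

\begin{theorem}[\cite{Faure}]\label{thm:faure}
Let $v\mapsto\varphi(v)\in W$ represent an additive matroid of rank at
least three on $V^\circ$ over a division ring $D$. Then there is an
additive map $\psi:V\to W$ with $D\psi(v)=D\varphi(v)$ for all
$v\in V^\circ$.
\end{theorem}

Our division rings will be obtained from Cohn's embedding theorem.

\begin{theorem}[\cite{Cohn}]\label{thm:cohn}
Let $R=\bigcup_{i\ge0}R_i$ be a ring with an increasing filtration.
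If the associated graded ring is an Ore domain, for instance a
commutative domain, then $R$ embeds in a division ring.
\end{theorem}

\section{Proof of the main result}\label{sec:main-proof}

\subsection{Commuting linear forms}

For a ring $R$, let $R[x]=R[x_1,\dots,x_r]$ be the polynomial ring in
central variables, and let $R[x]_d$ be its component of degree $d$.

\begin{definition}
A \emph{commuting representation} of a rank-$r$ matroid $M$ over a
division ring $D$ is a representation $e\mapsto\ell(e)$ of $M$ in the
vector space $D[x_1,\dots,x_r]_1$ such that the forms $\ell(e)$ commute
pairwise in $D[x]$.
\end{definition}

\begin{lemma}\label{lem:commuting}
A matroid with a commuting representation has symmetric powers of all
degrees.
\end{lemma}
\begin{proof}
Let $N_d$ be represented by
$e_1\cdots e_d\mapsto\ell(e_1)\cdots\ell(e_d)\in D[x]_d$.
This is well defined because the forms commute. Since $D[x]$ is a domain,
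right multiplication by $\ell(e)$ is an injective left $D$-linear map.
Hence multiplication by $e$ embeds $N_{d-1}$ in $N_d$. The forms span
$D[x]_1$, so $D[x]_d=\sum_eD[x]_{d-1}\ell(e)$. By induction their products
span $D[x]_d$, and $N_d$ has rank $\binom{r+d-1}{d}$.
\end{proof}

\subsection{Rank lemmas}

We next show that the symmetric powers of $F_7$ always have a Frobenius
map. Like Nakajima's argument for $V_8$~\cite{Nakajima}, the proof bounds
the ranks of intersections of sets of the form $HE$.

\begin{lemma}\label{lem:fano}
Let $(F_7,N)$ be a second symmetric power of $F_7$. Then $e\mapsto e^2$
embeds $F_7$ in $N$.
\end{lemma}
\begin{proof}
Let $E$ be the ground set of $F_7$. By \eqref{eq:basis}, the squares of
the elements of a basis are independent. It remains to show that
$Q=\{a^2,b^2,c^2\}$ has rank at most two for each line $T=\{a,b,c\}$.

For any line $H$, the set $HE$ is a flat of $N$. To see this, take
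distinct $h,h'\in H$ and any $u,v\notin H$. The five elements of
$\{h,h'\}\{h,h',u\}$ span $HE$. On the other hand, $HE\cup\{uv\}$ spans
$uE$, hence also $\Sym^2(\{h,h',u\})$, and so has rank six.

Fix $o\notin T$, and let $a',b',c'$ be the third points on the lines
joining $o$ to $a,b,c$. Put $X=\{aa',bb',cc'\}$. Let $H_1,\dots,H_4$ be
the lines missing $o$. Each meets all three lines through $o$, so
$X\subseteq H_iE$. No three of the $H_i$ are concurrent. Thus, if
$\{i,j,l,m\}=\{1,2,3,4\}$, the product of the points $H_i\cap H_j$ and
$H_i\cap H_l$ lies in $H_iE\cap H_jE\cap H_lE$ but not in $H_mE$.
Intersecting the four flats one at a time therefore lowers the rank four
times, and $\rho_N(X)\le6-4=2$.

Now $a^2\in\cl_N(\{oa,aa'\})$, and similarly for $b^2$ and $c^2$. Hence
\[
\rho_N(Q\cup oT)\le\rho_N(X\cup oT)\le2+2=4.
\]
By \eqref{eq:basis}, the set $\Sym^2(T)$ has rank three and
$\Sym^2(T)\cup oT$ has rank at least five. Submodularity for $Q\cup oT$
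and $\Sym^2(T)$ gives $\rho_N(Q)\le4+3-5=2$.
\end{proof}

\begin{lemma}\label{lem:linear}
Let $N_1,N_2,\dots$ be a tower of a matroid $M$. Suppose that $M|_Y$ is
connected, $M|_F\cong F_7$, and $\rho_M(Y\cup F)=\rho_M(Y)+3$. Then
$N_2|_{\Sym^2(Y)}$ is representable over a division ring.
\end{lemma}
\begin{proof}
We claim that $e\mapsto e^q$ embeds $M|_F$ in $N_q$ whenever $q$ is a
power of two. Assume this for $q$, and pull $N_{2q}$ back to $\Sym^2(F)$
along $ef\mapsto e^qf^q$. Multiplication by each $e\in F$ embeds $M|_F$
in the resulting matroid. For a basis $B$ of $M|_F$, the set $\Sym^2(B)$
therefore spans it, and is independent by \eqref{eq:basis}. So we have a
second symmetric power of $F_7$, and Lemma~\ref{lem:fano} gives the claim
for $2q$.

Fix a line $T=\{a,b,c\}$ of $M|_F$. For $j\ge0$, let $P_j$ be the
restriction of $N_{2^j+1}$ to the monomials
\[
y\,e_0\,e_1^2\cdots e_{j-1}^{2^{j-1}}
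\qquad(y\in\Sym^2(Y),\ e_0,\dots,e_{j-1}\in T).
\]
Since $Y\cap F=\varnothing$ and binary expansions are unique, different
choices give different monomials. Thus the ground set of $P_j$ is the
product of that of $P_{j-1}$ with $T$. Fixing the second coordinate gives
a copy of $P_{j-1}$, and by the claim, fixing the first gives a copy of
$U_{2,3}$. In particular, the rank of $P_j$ is at most twice that of
$P_{j-1}$.

Let $I$ be a basis of $M|_Y$. As $I\cup\{a,b\}$ is independent, the
monomials with $y\in\Sym^2(I)$ and all $e_i\in\{a,b\}$ are independent.
Hence the rank of $P_j$ is exactly $2^j$ times that of $P_0$, and $P_j$
is a tensor product of $P_{j-1}$ and $U_{2,3}$. Finally,
$P_0=N_2|_{\Sym^2(Y)}$ is connected, because it is covered by the
pairwise intersecting connected sets $uY$ with $u\in Y$.
Theorem~\ref{thm:tensor} applies.
\end{proof}

\subsection{From symmetric powers to commuting forms}

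For additive matroids we can now prove a partial converse of
Lemma~\ref{lem:commuting}.

\begin{proposition}\label{prop:converse}
Let $M$ be an additive matroid on $V^\circ$ with symmetric powers of all
degrees. Let $U$ be a subgroup of $V$, and let $b_1,\dots,b_r$ be a basis
of $M|_{U^\circ}$. Suppose that $r\ge3$ and that $M$ has rank at least
$r+4$. Then there are a division ring $D$ and an additive map
$\ell:U\to D[x_1,\dots,x_r]_1$, with $\ell(b_i)=x_i$, which is a
commuting representation of $M|_{U^\circ}$.
\end{proposition}
\begin{proof}
Extend $b_1,\dots,b_r$ to an independent set by elements $o,w_1,w_2,w_3$.
Put $U'=U+\F_2o$, and let $F$ consist of the seven nonzero sums of the
$w_i$. Additivity gives $M|_F\cong F_7$. By Lemma~\ref{lem:linear} with
$Y=U'^\circ$, the restriction to $\Sym^2(Y)$ of the second member of a
tower is represented in a vector space $W$ over a division ring $D$.
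Let $L_{uv}\subseteq W$ be the line corresponding to $uv$.

For each $u\in Y$, the lines $L_{uv}$ represent $M|_Y$. By
Theorem~\ref{thm:faure}, there is an additive map $\psi_u:U'\to W$ such
that $\psi_u(v)$ spans $L_{uv}$ for all $v\in Y$. Multiplying $\psi_u$
by a scalar, we arrange that $\psi_u(o)=\psi_o(u)$. We first prove
\begin{equation}
\psi_{o+u}(v)=\psi_o(v)+\psi_u(v),\qquad \psi_u(v)=\psi_v(u)
\qquad(u,v\in U^\circ).
\label{eq:psi}
\end{equation}

Suppose that $u\nparallel v$. The vector $\psi_{o+u}(v)$ is a multiple
of $\psi_v(o+u)=\psi_o(v)+\psi_v(u)$, and likewise with $u$ and $v$
interchanged. So there are $\lambda,\lambda'\in D$ with
\begin{align*}
\psi_{o+u}(o+v)&=\psi_o(o)+\psi_o(u)+\lambda\bigl(\psi_o(v)+\psi_v(u)\bigr),\\
\psi_{o+v}(o+u)&=\psi_o(o)+\psi_o(v)+\lambda'\bigl(\psi_o(u)+\psi_u(v)\bigr).
\end{align*}
These vectors span the same line, and $L_{oo},L_{ou},L_{ov},L_{uv}$ are
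independent by \eqref{eq:basis}. Their components in $L_{oo}$ show that
the vectors are equal. The other components give $\lambda=\lambda'=1$
and $\psi_u(v)=\psi_v(u)$. This proves \eqref{eq:psi} for $u\nparallel v$.

Two additive maps on $U$ that agree outside a proper subgroup agree
everywhere. This gives the first identity for all $v$. For the second,
choose $u'\in U^\circ$ with $u'\nparallel u$. The case already proved
shows that $\psi_{u+u'}$ and $\psi_u+\psi_{u'}$ agree on the elements of
$U^\circ$ outside $\cl_M(\{u,u'\})$. As $r\ge3$, they agree on $U$.
If $v\parallel u$, then $v$ is parallel to neither $u'$ nor $u+u'$, so
\[
\psi_u(v)=\psi_{u+u'}(v)-\psi_{u'}(v)=\psi_v(u+u')-\psi_v(u')=\psi_v(u).
\]

Define additive maps $c_i:U\to D$ by
$\psi_o(v)=\sum_ic_i(v)\psi_o(b_i)$, and put $\ell(v)=\sum_ic_i(v)x_i$.
Then $\ell$ represents $M|_{U^\circ}$ and $\ell(b_i)=x_i$. Given
$u,v\in U^\circ$, write $\psi_{o+u}(v)=\sum_ic_i'\psi_{o+u}(b_i)$.
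By \eqref{eq:basis}, the spans in $W$ of $oU^\circ$ and of
$\Sym^2(U^\circ)$ meet in zero. Splitting the equation by means of
\eqref{eq:psi}, we obtain $c_i'=c_i(v)$ and
$\psi_u(v)=\sum_ic_i(v)\psi_u(b_i)$. Applying this twice gives
\[
\psi_u(v)=\sum_ic_i(v)\psi_{b_i}(u)
=\sum_{i,j}c_i(v)c_j(u)\psi_{b_i}(b_j).
\]
The linear map $D[x]_2\to W$ with $x_ix_j\mapsto\psi_{b_i}(b_j)$ is well
defined by \eqref{eq:psi} and injective by \eqref{eq:basis}. It sends
$\ell(v)\ell(u)$ to $\psi_u(v)$. Since $\psi_u(v)=\psi_v(u)$, the forms
$\ell(u)$ and $\ell(v)$ commute.
\end{proof}

From now on let $k=\F_4=\F_2(\omega)$. In a $k$-algebra, $k$ is understood
to be central.

\begin{definition}
An \emph{incidence system} consists of variables $x_1,\dots,x_r$,
finitely many \emph{symbols}, and finitely many \emph{conditions}
$(v,Y)$. Here $v\in U$ and $Y\subseteq U$, where $U$ is the $k$-vector
space having the variables and the symbols as a basis.

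A \emph{solution} over a $k$-algebra $R$ is a $k$-linear map
$\ell:U\to R[x]_1$ that fixes the variables, has pairwise commuting
values, and satisfies $\ell(v)\in\sum_{y\in Y}R\,\ell(y)$ for each
condition $(v,Y)$. The system is \emph{solvable} if it has a solution
over a division $k$-algebra.
\end{definition}

\begin{lemma}\label{lem:list}
Given an incidence system in $r\ge3$ variables and an integer $n\ge r+4$,
one can compute a finite list of connected matroids of rank $n$ such that
the system is solvable if and only if some member of the list has
symmetric powers of all degrees.
\end{lemma}
\begin{proof}
For each quotient $\bar U$ of the finite $k$-vector space $U$, list all
additive matroids $M$ of rank $n$ on $(\bar U\oplus\F_2^{\,n-r})^\circ$
such that
\begin{enumerate}
\item[(i)] $\bar x_1,\dots,\bar x_r$ are distinct and form a basis of
$M|_{\bar U^\circ}$;
\item[(ii)] $\omega u\parallel u$ for every $u\in\bar U^\circ$;
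\item[(iii)] $\bar v\in\cl_M(\bar Y\setminus\{0\})\cup\{0\}$ for every
condition $(v,Y)$.
\end{enumerate}
Given a solution $\ell$ over a division $k$-algebra, take
$\bar U=U/\ker\ell$ and send a basis of $\F_2^{\,n-r}$ to $n-r$ new
variables. This is a commuting representation of a member of the list,
so Lemma~\ref{lem:commuting} applies.

Conversely, suppose that a member of the list has all symmetric powers.
Proposition~\ref{prop:converse} gives an additive commuting
representation $\ell:\bar U\to D[x]_1$ with $\ell(\bar x_i)=x_i$.
Additivity forces $D$ to have characteristic two. By (ii),
$\ell(\omega u)=\sigma_u\ell(u)$ for some $\sigma_u\in D$. If
$u\nparallel v$, expanding $\ell(\omega u+\omega v)$ gives
$\sigma_u=\sigma_{u+v}=\sigma_v$. Hence $\sigma_u$ is a constant
$\sigma$, and $\omega^2+\omega+1=0$ yields $\sigma^2+\sigma+1=0$.

Since $\sigma x_1=\ell(\omega\bar x_1)$ commutes with every $\ell(u)$,
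all coefficients lie in the centralizer $D'$ of $\sigma$. This is a
division $k$-algebra, with $\omega$ acting as $\sigma$, and $\ell$ is
$k$-linear. Linear dependence among the forms is the same over $D'$ as
over $D$. By (iii), the composite $U\to\bar U\to D'[x]_1$ is a solution.
\end{proof}

\subsection{Two extension lemmas}

Put $S=k[x]_1$. For a linear form $f=\sum_if_ix_i$ and
$\mu=\sum_i\mu_ix_i\in S$, write
\[
f\co{\mu}=\sum_i\mu_if_i .
\]
Thus $f\co{x_i}$ is the coefficient of $x_i$. Two linear forms $f,g$ over
a $k$-algebra commute if and only if
\begin{equation}
[f\co\mu,g\co\mu]=0,\qquad
[f\co\mu,g\co\nu]=[f\co\nu,g\co\mu]\qquad(\mu,\nu\in S).
\label{eq:manin}
\end{equation}
The second identity is the polarization of the first, in characteristic two.

We denote an element of $U$ and its value in a solution by the same
letter. Only two kinds of conditions will be needed.
\begin{enumerate}
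\item[(L)] $v\co\mu=c$, where $v\in U$, $0\ne\mu\in S$ and $c\in k$.
\item[(P)] $(v\co x,v\co y)$ is a left multiple of
$(v'\co x,v'\co y)$, where $v,v'\in U$ and $x,y$ are distinct variables.
\end{enumerate}
For (L), choose $\nu_0\in S$ with $\nu_0\co\mu=c$ and use the condition
$(v-\nu_0,\{\nu\in S:\nu\co\mu=0\})$. For (P), use $(v,Y)$, where $Y$
consists of $v'$ and all variables other than $x,y$. We build systems in
stages and make this translation only at the end. Thus adding terms in
new variables to the forms never affects an earlier condition.

The first lemma transfers a coefficient to a new form and a new variable.
Given a symbol $e$ and $0\ne\mu\in S$, to \emph{copy $e\co\mu$ to
$(f,X)$} means to adjoin a symbol $f$, two variables $X,X'$, and the four
conditions
\begin{equation}
(ce+f)\co{\mu+cX+c^2X'}=0\qquad(c\in k).
\label{eq:copy}
\end{equation}
A \emph{Weyl algebra} is a $k$-algebra generated by finitely many pairs
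$p_g,q_g$, subject to $[p_g,q_g]=1$ and to the commutation of all other
pairs of generators.

\begin{lemma}\label{lem:copy}
Enlarge a system by copying $e\co\mu$ to $(f,X)$.
\begin{enumerate}
\item[(a)] Every solution of the enlarged system satisfies
$f\co X=e\co\mu$.
\item[(b)] Take a solution of the original system over $R$, put
$\zeta=e\co\mu$, and suppose that $\gamma_g:=[g,\zeta]$ lies in $S$ for
every symbol $g$. Let $R'$ be the tensor product of $R$ with the Weyl
algebra having one pair $p_g,q_g$ for each $g$ with $\gamma_g\ne0$, and
put $p_g=q_g=0$ for the other symbols. Replacing each $g$ by $g+p_gX$
and setting
\[
f=\zeta X+p_eX'+\sum_gq_g\gamma_g
\]
gives a solution of the enlarged system over $R'$.
\end{enumerate}
\end{lemma}
\begin{proof}
The left side of \eqref{eq:copy} is a polynomial of degree at most three
in the central element $c$. It vanishes at four points of $k$, so its
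coefficients vanish. The coefficient of $c$ is $e\co\mu+f\co X$, which
proves (a).

In (b), the forms $g+p_gX$ commute with one another, and
\[
[g+p_gX,f]=\gamma_gX+[p_g,q_g]\gamma_gX=0.
\]
By \eqref{eq:manin}, $\gamma_g\co\mu=[g\co\mu,e\co\mu]=0$. Hence the
values at $\mu,X,X'$ are $(\zeta,p_e,0)$ for the new $e$ and
$(0,\zeta,p_e)$ for $f$. These satisfy \eqref{eq:copy}.
\end{proof}

The second lemma completes a partially prescribed form so that it
commutes with two given forms. Fix a subspace $S_0\subseteq S$. Let $\g$
be the Lie algebra over $k$ generated by the coefficients of two linear
forms $a,b$, subject only to
\begin{equation}
a\co\mu=0\quad(\mu\in S_0),\qquad
[a\co\mu,b\co\mu]=0\quad(\mu\in S).
\label{eq:lie}
\end{equation}
Let $W$ be a $\g$-module and $C\subseteq S$ a subspace. Call a linear map
$h:C\to W$ \emph{closed} if
$a\co\mu\cdot h(\mu)=b\co\mu\cdot h(\mu)=0$ for all $\mu\in C$.

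\begin{lemma}\label{lem:extension}
If $C\cap S_0=0$, then every closed map $h:C\to W$ extends to a closed
map $S\to W'$ for some $\g$-module $W'$ containing $W$.
\end{lemma}
\begin{proof}
Choose a basis $\mu_1,\dots,\mu_r$ of $S$ such that $\mu_1,\dots,\mu_l$
span $S_0$ and $\mu_{m+1},\dots,\mu_r$ span $C$, where $l\le m$. Put
$a_i=a\co{\mu_i}$ and $b_i=b\co{\mu_i}$. In central indeterminates
$\lambda_1,\dots,\lambda_r$, set
\[
A=\sum_{i>l}a_i\lambda_i,\qquad B=\sum_ib_i\lambda_i,\qquad
H=\sum_ih_i\lambda_i.
\]
Let $\mathcal A$ be the associative $k$-algebra generated by the letters
$a_i$ ($i>l$), $b_i$ and $h_i$, whose relations are the coefficients of
$AB-BA$, $AH$ and $BH$. It is a $\g$-module under left multiplication.

Order words by length and then lexicographically from the right, with
\[
h_1>\dots>h_r>b_1>\dots>b_r>a_{l+1}>\dots>a_r.
\]
For $i\ge j$, the coefficients of $\lambda_i\lambda_j$ in $AB-BA$, $AH$
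and $BH$ have leading words $a_ib_j$, $a_ih_j$ and $b_ih_j$, except that
the first two coefficients are zero when $i\le l$. The only ambiguities
are therefore the words $a_ib_jh_s$ with $i\ge j\ge s$ and $i>l$.

Take the coefficient of $\lambda_i\lambda_j\lambda_s$ in the identity
\[
A(BH)-B(AH)-(AB-BA)H=0
\]
over the free algebra. It is a sum of terms, each a relation multiplied
by a letter. The largest word occurring is $a_ib_jh_s$, and it occurs in
exactly two terms, which correspond to its two reductions. Their
difference is thus a combination of multiples of relations involving
only smaller words. So every ambiguity is resolvable relative to the
order. By the diamond lemma~\cite[Theorem~1.2]{Bergman}, the words
containing no leading word form a basis of $\mathcal A$.

Let $Z$ be the $\g$-module with generators $h_{m+1},\dots,h_r$ whose
relations are the coefficients of $\lambda_i\lambda_j$ in $AH$ and $BH$
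with $i,j>m$. It is spanned by words in the $a_i,b_i$ followed by one
$h_j$ with $j>m$. If such a word ends in a leading word $a_ih_j$ or
$b_ih_j$, then $i\ge j>m$, so the corresponding relation holds in $Z$.
The relations from $AB-BA$ hold on every $\g$-module. Hence $Z$ is
spanned by words containing no leading word, and the natural map
$Z\to\mathcal A$ is injective.

Since $h$ is closed, $h_j\mapsto h(\mu_j)$ defines a module map
$\varphi:Z\to W$. By the injectivity just proved, $W$ embeds in
\[
W'=(W\oplus\mathcal A)/\{(\varphi(z),-z):z\in Z\}.
\]
Sending each $\mu_i$ to the class of $h_i$ gives the required extension.
\end{proof}

\subsection{Encoding commutator equations}

\begin{definition}
A \emph{commutator system} has unknowns
$\alpha_1,\dots,\alpha_4,\beta_1,\dots,\beta_4$ and a further finite set
$\Xi$ of unknowns with a distinguished member $t$. Its equations are
\begin{equation}
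[\alpha_i,\beta_j]=0,\qquad [\alpha_i,t]=[\beta_i,t]=1
\qquad(1\le i,j\le4),
\label{eq:fixed}
\end{equation}
together with finitely many equations of the shapes
\[
\xi=1,\quad \xi+\eta=\zeta,\quad \xi\eta=\zeta,\quad
[\alpha_i,\xi]=0,\quad[\beta_i,\xi]=0\qquad(\xi,\eta,\zeta\in\Xi).
\]
A \emph{differential solution} interprets $\Xi$ in a field $K\supseteq k$
and the $\alpha_i,\beta_i$ as $k$-derivations of $K$, so that all
equations hold when $[\delta,\xi]$ is read as $\delta(\xi)$.
\end{definition}

\begin{proposition}\label{prop:encode}
From a commutator system $\mathcal E$ one can compute an incidence system
$\mathcal S$ in $38$ variables with the following properties.
\begin{enumerate}
\item[(a)] If $\mathcal S$ is solvable, then $\mathcal E$ has a solution
in a division $k$-algebra.
\item[(b)] If $\mathcal E$ has a differential solution, then $\mathcal S$
is solvable.
\end{enumerate}
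\end{proposition}
\begin{proof}
We construct $\mathcal S$ in three steps. In each step we list the new
conditions and deduce their consequences for an arbitrary solution, which
proves (a). For (b), we simultaneously build one particular solution,
called the \emph{model}, from a differential solution over a field $K$.

\medskip\noindent
\textbf{Step 1: All equations except $[\alpha_i,t]=[\beta_i,t]=1$.}\\
Take ten variables $x_1,\dots,x_4,y_1,\dots,y_4,z,z'$, two symbols $a,b$,
and a symbol $h_\xi$ for each $\xi\in\Xi$. Impose
\[
a\co{y_i+z'}=0\quad(1\le i\le4),\qquad h_\xi\co{z+z'}=0\quad(\xi\in\Xi).
\]
In an arbitrary solution, give the unknowns of $\mathcal E$ the values
\[
\alpha_i=a\co{x_i},\qquad \beta_i=b\co{y_i+z'},\qquad
\xi=h_\xi\co z=h_\xi\co{z'}.
\]
The equations $\xi=1$ and $\xi+\eta=\zeta$ of $\mathcal E$ are then
conditions of type (L), and we impose them. For any symbol $h$, the
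requirement $h\co z=\xi$ is the condition $(h-h_\xi)\co z=0$, and
similarly for $z'$. We treat the other equations as follows.
\begin{itemize}
\item For $\xi\eta=\zeta$, add symbols $h,h'$ whose coefficients at
$z,z'$ are required to be $(1,\eta)$ and $(\xi,\zeta)$. Require the second
pair to be a left multiple of the first.
\item For $[\alpha_i,\xi]=0$, add a symbol $h$ with $h\co z=\xi$ and
$h\co{x_i+z}=0$.
\item For $[\beta_i,\xi]=0$, add a symbol $h$ with $h\co z=\xi$ and
$h\co{y_i+z}=0$.
\end{itemize}
The first item forces $\xi\eta=\zeta$. By \eqref{eq:manin}, the other two
force $\xi$ to commute with $a\co{x_i}$ and $b\co{y_i}$, respectively.
Also $b\co{z'}$ commutes with every $\xi=h_\xi\co{z'}$, so that
\begin{equation}
[\beta_i,\xi]=[b\co{y_i},\xi]\qquad(\xi\in\Xi).
\label{eq:beta}
\end{equation}
Finally, \eqref{eq:manin} gives
$[\alpha_i,\beta_j]=[a\co{y_j+z'},b\co{x_i}]=0$. Thus all equations of
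this step hold.

To start the model, let $S_0$ be spanned by the four vectors $y_i+z'$,
and define $\g$ by \eqref{eq:lie}. Let $a\co{x_i}$ and $b\co{y_i}$ act on
$K$ as the given derivations $\alpha_i$ and $\beta_i$, and let all other
coefficients of $a,b$ act as zero. This respects \eqref{eq:lie}, so $\g$
acts on $K$ by derivations.

Each symbol $h$ other than $a,b$ has two prescribed coefficients in $K$,
one at $z$ and one at $z'$, $x_i$ or $y_i$. The span $C$ of these two
variables meets $S_0$ in zero. For $\mu\in C$, both $a\co\mu$ and
$b\co\mu$ annihilate both prescribed coefficients, so we have a closed
map $C\to K$. Applying Lemma~\ref{lem:extension} once for each symbol,
we extend all these maps to closed maps $S\to W$, where $W\supseteq K$
is a $\g$-module. We regard them as linear forms with coefficients in $W$.

Let $\widetilde K$ be the polynomial ring over $K$ on a $k$-basis of a
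complement of $K$ in $W$, so that $W\subseteq\widetilde K$. The action of
each element of $\g$ on $W$ extends uniquely to a derivation of
$\widetilde K$. By uniqueness, this is an action of $\g$. Form the smash
product $R=\widetilde K\otimes_kU(\g)$ with the enveloping algebra, in
which $[\delta,\xi]=\delta(\xi)$ for $\delta\in\g$ and
$\xi\in\widetilde K$. Over $R$, the forms $a,b$ commute by
\eqref{eq:lie}. The other forms commute with each other since
$\widetilde K$ is commutative, and with $a,b$ since they are closed.
This is a solution of the conditions imposed so far.

\medskip\noindent
\textbf{Step 2: Reduction to two commutators.}\\
Copy $h_t\co z$ to $(m,X)$, and impose
$m\co{x_i+x_1}=m\co{y_i+y_1}=0$ for $i=2,3,4$. In an arbitrary solution,
$m\co X=t$ by Lemma~\ref{lem:copy}(a). Hence \eqref{eq:manin} and
\eqref{eq:beta} give
\begin{equation}
[\alpha_i,t]=[a\co X,m\co{x_1}],\qquad
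[\beta_i,t]=[b\co X,m\co{y_1}]\qquad(1\le i\le4).
\label{eq:two}
\end{equation}

In the model, $[a,t]=\sum_ix_i$ and $[b,t]=\sum_iy_i$, while the other
forms commute with $t$. Lemma~\ref{lem:copy}(b) adjoins two Weyl pairs,
adds $p_aX$ to $a$ and $p_bX$ to $b$, and gives
\[
m=tX+q_a(x_1+\dots+x_4)+q_b(y_1+\dots+y_4).
\]
The new conditions are satisfied.

\medskip\noindent
\textbf{Step 3: Both commutators equal one.}\\
We perform the following construction first for $(e,\nu)=(a,x_1)$ and
then, with fresh symbols and variables, for $(e,\nu)=(b,y_1)$. Write
$p=e\co X$ and $q=m\co\nu$. Add a variable $Z$ and consider the three pairs
\[
\bigl(e\co X,\ e\co X\bigr),\qquad
\bigl(m\co\nu,\ e\co Z\bigr),\qquad
\bigl(e\co{X+Z},\ e\co{X+Z}\bigr).
\]
For $j=1,2,3$, copy the first member of the $j$th pair to $(f_j,X_j)$ and
then the second to $(f_j',Y_j)$. Add one more symbol $h_0$, and impose
\begin{gather}
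f_j\co{Y_j}=f_j'\co{X_j}=0,\qquad (f_j+f_j')\co{X_j+Y_j}=0,
\label{eq:diagonal}\\
h_0\co{X_j}=0,\qquad h_0\co{Y_1+Y_2+Y_3}=1.
\label{eq:squares}
\end{gather}
Impose also the condition (P) that, at the variables $X_j,Y_j$, the form
$f_j+h_0$ is a left multiple of $f_j'+X_j$.

In an arbitrary solution, Lemma~\ref{lem:copy}(a) and
\eqref{eq:diagonal} show that the two members of the $j$th pair have a
common value $\zeta_j$. Thus $\zeta_1=p$, $\zeta_2=q$ and $\zeta_3=p+q$.
The condition (P) says that $(\zeta_j,h_0\co{Y_j})$ is a left multiple of
$(1,\zeta_j)$, that is, $h_0\co{Y_j}=\zeta_j^2$. Therefore
\[
1=p^2+q^2+(p+q)^2=[p,q].
\]
Together with \eqref{eq:two}, this completes the proof of (a).

In the model, $(p,q)$ is one of the two Weyl pairs of Step~2. At the
start of either round, $p$ occurs only in the form $e$, so $q$ commutes
with all other forms. We may therefore add $qZ$ to $e$ without destroying
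commutativity. Both members of the $j$th pair now equal $\zeta_j$, where
$(\zeta_1,\zeta_2,\zeta_3)=(p,q,p+q)$.

Every coefficient of every form either lies in $kp+kq$ or commutes with
both $p$ and $q$. Hence Lemma~\ref{lem:copy}(b) applies to $\zeta_j$.
Its formulas preserve this property, so we can carry out all six copies,
using new Weyl generators each time. Just after the copy to $(f_j,X_j)$,
the element $\zeta_j$ commutes with $f_j$ and with the coefficient of
$X_j$ in every form. In the next copy we thus have $\gamma_{f_j}=0$ and
$\gamma_g\co{X_j}=0$ for all $g$. This gives
$f_j\co{Y_j}=f_j'\co{X_j}=0$, and \eqref{eq:diagonal} follows.

Finally, put $h_0=\sum_j\zeta_j^2Y_j$. In characteristic two, $p^2$ and
$q^2$ are central and $(p+q)^2=p^2+q^2+1$. So $h_0$ commutes with all
forms, and \eqref{eq:squares} and the conditions (P) hold.

\medskip
The finished model is a solution over the tensor product of $R$ with a
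Weyl algebra. Filter this ring by placing $\widetilde K$ in degree zero,
and $\g$ and the Weyl generators in degree one. By the
Poincar\'e--Birkhoff--Witt theorem, the associated graded ring is a
polynomial ring over $\widetilde K$. Theorem~\ref{thm:cohn} embeds our
ring in a division ring, and $k$ is central in the division subring that
it generates. This proves (b).

Step~1 uses ten variables, Step~2 uses two, and each round of Step~3 uses
$1+6\cdot2=13$. The total is $38$.
\end{proof}

\subsection{Proof of the main theorem}

We simulate a word problem by commuting left and right multiplications,
an idea familiar from Mihailova's work on direct products of free
groups~\cite{Mihailova}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the Novikov--Boone theorem and the Higman--Neumann--Neumann embedding
theorem, there is a finitely presented group $G_0$ with two generators
$g_1,g_2$ and unsolvable word problem~\cite[Chapter~IV]{LS}. Adjoin
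generators $s_1,\dots,s_4$ and relations $s_i^2=1$, $g_1=s_1s_2$,
$g_2=s_3s_4$. The resulting group $G$ is obtained from $G_0$ by
amalgamating dihedral groups along $\langle g_1\rangle$ and
$\langle g_2\rangle$. It contains $G_0$, so its word problem is unsolvable.

Eliminating $g_1,g_2$, we present $G$ on $s_1,\dots,s_4$ by a finite set
$\mathcal R$ of words without inverses, including the words $s_is_i$.
A word in $s_1,\dots,s_4$ equals $1$ in $G$ exactly when it can be turned
into the empty word $\varepsilon$ by inserting and deleting members of
$\mathcal R$.

\medskip\noindent
\textbf{Step 1: A commutator system for each word $w$.}\\
Let $\Omega$ be the set of all suffixes, including $\varepsilon$, of the
words in $\mathcal R\cup\{w,s_1,\dots,s_4\}$. Take unknowns $t$, $\eta$,
and $\xi_u$ for $u\in\Omega$. In addition to \eqref{eq:fixed}, impose
\begin{align}
[\alpha_i,\xi_u+\xi_{s_iu}]
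&=[\alpha_i,\xi_u+t(\xi_u+\xi_{s_iu})]=0 &&(s_iu\in\Omega),
\label{eq:left}\\
[\beta_i,\xi_\varepsilon+\xi_{s_i}]
&=[\beta_i,\xi_\varepsilon+t(\xi_\varepsilon+\xi_{s_i})]=0 &&(1\le i\le4),
\label{eq:right}
\end{align}
and
\begin{equation}
\xi_v=\xi_\varepsilon\quad(v\in\mathcal R),\qquad
\eta(\xi_w+\xi_\varepsilon)=1.
\label{eq:relators}
\end{equation}
Introducing unknowns for $1$ and for the intermediate sums and products
turns these equations into a commutator system $\mathcal E_w$.

\medskip\noindent
\textbf{Step 2: If $w\ne1$ in $G$, there is a differential solution.}\\
Let $K$ be the field of rational functions over $k$ in $t$ and
indeterminates $T_g$ for $g\in G$. Define derivations by
\[
\alpha_i(t)=\beta_i(t)=1,\qquad
\alpha_i(T_g)=T_g+T_{s_ig},\qquad \beta_i(T_g)=T_g+T_{gs_i}.
\]
The derivation $[\alpha_i,\beta_j]$ vanishes on the generators of $K$, so
\eqref{eq:fixed} holds. Put $\xi_u=T_u$. Since $s_i^2=1$, the derivation
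$\alpha_i$ annihilates $\delta=T_u+T_{s_iu}$, and then
$\alpha_i(T_u+t\delta)=\delta+\delta=0$. This gives \eqref{eq:left}, and
\eqref{eq:right} follows in the same way. As $T_w\ne T_1$, we can satisfy
\eqref{eq:relators} with $\eta=(T_w+T_1)^{-1}$.

\medskip\noindent
\textbf{Step 3: If $w=1$ in $G$, there is no solution in a division
$k$-algebra.}\\
Suppose that $\mathcal E_w$ has a solution in such an algebra $D$. Define
additive maps $L_i,R_i:D\to D$ by
\[
L_i(\zeta)=\zeta+[\alpha_i,\zeta],\qquad R_i(\zeta)=\zeta+[\beta_i,\zeta].
\]
Since $[\alpha_i,\beta_j]=0$, each $L_i$ commutes with each $R_j$. The
Leibniz rule, $[\alpha_i,t]=1$ and \eqref{eq:left} give
$[\alpha_i,\xi_u]=\xi_u+\xi_{s_iu}$. Thus $L_i\xi_u=\xi_{s_iu}$ whenever
$s_iu\in\Omega$. Likewise, \eqref{eq:right} gives
$R_i\xi_\varepsilon=\xi_{s_i}=L_i\xi_\varepsilon$.

For any word $u=s_{i_1}\cdots s_{i_l}$, put $L_u=L_{i_1}\cdots L_{i_l}$
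and $R^u=R_{i_l}\cdots R_{i_1}$. Induction on $l$ shows that
$L_u\xi_\varepsilon=R^u\xi_\varepsilon$ for every $u$, and that
$L_u\xi_\varepsilon=\xi_u$ for $u\in\Omega$. For $v\in\mathcal R$ and
arbitrary words $u,u'$, it follows that
\[
L_{uvu'}\xi_\varepsilon=L_uL_vR^{u'}\xi_\varepsilon
=L_uR^{u'}L_v\xi_\varepsilon=L_uR^{u'}\xi_\varepsilon
=L_{uu'}\xi_\varepsilon .
\]
So $L_u\xi_\varepsilon$ depends only on the image of $u$ in $G$. In
particular, $\xi_w=\xi_\varepsilon$, which contradicts the last equation
of \eqref{eq:relators}.

\medskip
By Steps~2 and~3, the incidence system that
Proposition~\ref{prop:encode} attaches to $\mathcal E_w$ is solvable if
and only if $w\ne1$ in $G$. It has $38$ variables, and $n\ge38+4$.
Lemma~\ref{lem:list} therefore computes from $w$ a finite list of
connected matroids of rank $n$, some member of which has symmetric powers
of all degrees exactly when $w\ne1$. An algorithm as in the theorem would
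thus solve the word problem of $G$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:tropical} and~\ref{cor:bound}]
The fan $\trop(M)$ is computable from $M$, so
Corollary~\ref{cor:tropical} follows from Theorem~\ref{thm:main} and
\cite[Theorem~1.4]{Anderson}.

For given $M$ and $d$, a finite search decides whether $M$ has a $d$th
symmetric power. A computable bound $f$ would therefore make $\mathcal T$
decidable. The same search shows that the complement of $\mathcal T$ is
recursively enumerable, so $\mathcal T$ itself is not. Finally, an
algorithm recognizing the excluded minors would decide membership in
$\mathcal T$, by testing the finitely many minors of $M$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Anderson}
N.~Anderson, \emph{Matroid products in tropical geometry},
Res. Math. Sci. \textbf{11} (2024); arXiv:2306.14771.

\bibitem{BGILPS}
K.~B\'erczi, B.~Geh\'er, A.~Imolay, L.~Lov\'asz, C.~Padr\'o and
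T.~Schwarcz, \emph{Interaction between skew-representability, tensor
products, extension properties, and rank inequalities}, arXiv:2507.10709.

\bibitem{Bergman}
G.~M. Bergman, \emph{The diamond lemma for ring theory},
Adv. Math. \textbf{29} (1978), 178--218.

\bibitem{BY}
T.~Boege and G.~Yashfe, \emph{Recognition of algebraic matroids is
undecidable}, arXiv:2607.14907.

\bibitem{CFR}
A.~Chervov, G.~Falqui and V.~Rubtsov, \emph{Algebraic properties of Manin
matrices 1}, Adv. in Appl. Math. \textbf{43} (2009), 239--315.

\bibitem{Cohn}
P.~M. Cohn, \emph{On the embedding of rings in skew fields},
Proc. London Math. Soc. (3) \textbf{11} (1961), 511--530. See also
\emph{Skew Fields}, Cambridge University Press, 1995, Section~2.6.

\bibitem{DR}
J.~Draisma and F.~Rinc\'on, \emph{Tropical ideals do not realise all
Bergman fans}, Res. Math. Sci. \textbf{8} (2021); arXiv:1903.00356.

\bibitem{Faure}
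C.-A. Faure, \emph{An elementary proof of the fundamental theorem of
projective geometry}, Geom. Dedicata \textbf{90} (2002), 145--151.

\bibitem{JT}
B.~Jackson and S.~Tanigawa, \emph{Symmetric powers of matroids},
arXiv:2607.06228.

\bibitem{KPY}
L.~K\"uhne, R.~Pendavingh and G.~Yashfe, \emph{Von Staudt constructions
for skew-linear and multilinear matroids}, Comb. Theory \textbf{3}
(2023); arXiv:2012.07361.

\bibitem{LasVergnas}
M.~Las Vergnas, \emph{On products of matroids},
Discrete Math. \textbf{36} (1981), 49--55.

\bibitem{Lovasz}
L.~Lov\'asz, \emph{Flats in matroids and geometric graphs}, in
Combinatorial Surveys, Academic Press, 1977, 45--86.

\bibitem{LS}
R.~C. Lyndon and P.~E. Schupp, \emph{Combinatorial Group Theory},
Springer, 1977.

\bibitem{MR}
D.~Maclagan and F.~Rinc\'on, \emph{Tropical ideals},
Compos. Math. \textbf{154} (2018), 640--670.

\bibitem{Manin}
Yu.~I. Manin, \emph{Quantum Groups and Non-commutative Geometry},
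CRM, Montr\'eal, 1988.

\bibitem{Mason}
J.~H. Mason, \emph{Glueing matroids together: a study of Dilworth
truncations and matroid analogues of exterior and symmetric powers}, in
Algebraic Methods in Graph Theory, North-Holland, 1981, 519--561.

\bibitem{Mihailova}
K.~A. Mihailova, \emph{The occurrence problem for direct products of
groups}, Dokl. Akad. Nauk SSSR \textbf{119} (1958), 1103--1105.

\bibitem{Nakajima}
Y.~Nakajima, \emph{The V\'amos matroid has no second symmetric power},
arXiv:2609.08793.

\bibitem{OpenAI}
OpenAI, \emph{Commuting division-coefficient forms and the Artinian
Eisenbud--Green--Harris conjecture}, preprint, 2026,
\texttt{github.com/openai/math}.

\bibitem{Oxley}
J.~Oxley, \emph{Matroid Theory}, second edition, Oxford University Press,
2011.

\end{thebibliography}
\end{document}
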